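# A short proof of the percolation diffusion criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carroll, O'Donovan and Ortega-Cerdà proved that a Poisson collection of spherical obstacles in the unit ball is avoidable for Brownian motion exactly when a certain Poisson balayage is finite on a set of positive measure. We prove their theorem directly from hitting estimates for a single ball and the Mecke formula. The proof uses no capacity, minimal thinness, Wiener-type criterion or zero–one law. It also shows that their regularity hypothesis on the radii and the intensity is unnecessary.

## 1. The theorem

Let $\mathbb B$ be the open unit ball of $\mathbb R^d$, $d\ge3$. Let $\sigma$ be normalised surface measure on $\mathbb S=\partial\mathbb B$, and put $\delta(y)=1-|y|$. Let $\Pi$ be a Poisson process on $\mathbb B$ with mean measure $\mu(dy)=\nu(y)\,dy$, where $\nu\ge 0$ is locally integrable. Given a Borel function $\phi>0$, put
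$$
B_y=\overline B(y,\phi(y)),\qquad A=\bigcup_{p\in\Pi}B_p .
$$
The set $A$ is *avoidable* if Brownian motion from some point of $\mathbb B\setminus A$ has positive probability of reaching $\mathbb S$ before hitting $A$. *Percolation diffusion* occurs if $A$ is avoidable with positive probability.

We assume that, for constants $c<1$ and $M<\infty$ and all $y\in\mathbb B$,
$$
\phi(y)\le c\,\delta(y), \tag{H1}
$$
$$
\phi(y)^{d-2}\nu(y)\le M\,\delta(y)^{-2}. \tag{H2}
$$
For $\tau\in\mathbb S$ define
$$
k(y,\tau)=\frac{(1-|y|^2)^2}{|y-\tau|^d},\qquad
I(\tau)=\int_{\mathbb B}k(y,\tau)\,\phi(y)^{d-2}\,\mu(dy).
$$

**Theorem.** *Assume (H1) and (H2).*

*(a) If $I<\infty$ on a set of positive measure, then $A$ is almost surely avoidable.*

*(b) If $I=\infty$ almost everywhere, then $A$ is almost surely not avoidable.*

Thus percolation diffusion occurs if and only if $I$ is finite, or equivalently bounded, on some set of positive measure. In that case $A$ is avoidable with probability one. For radial $\phi$ and $\nu$, the function $I$ is constant and the criterion becomes $\int_0^1(1-t)\phi(t)^{d-2}\nu(t)\,dt<\infty$.

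### Previous work

Lundh [8] introduced the model and treated radial $\nu$ with $\phi=c\delta$. Carroll, O'Donovan and Ortega-Cerdà [3, Theorem 1] proved the theorem under the additional hypothesis that, for some $K$,
$$
K^{-1}\phi(x)\le\phi(y)\le K\phi(x),\quad K^{-1}\nu(x)\le\nu(y)\le K\nu(x)
\quad\text{if } |y-x|<\tfrac12\delta(x). \tag{H3}
$$
They impose (H2) only near $\mathbb S$. Since (H3) makes $\nu$ locally bounded, their hypotheses imply ours.

Their proof follows Lundh's outline and combines:

- the characterisation of avoidability by minimal thinness, as in Gardiner and Ghergu [5];
- Aikawa's Wiener-type criterion over Whitney cubes [1];
- an estimate of the expected capacity of $A$ in each cube, based on the Aikawa–Borichev quasiadditivity theorem [2];
- Kolmogorov's zero–one law and three-series theorem.

Mimica and Vondraček [9, Section 5] adopt the same method for subordinate Brownian motions in $\mathbb R^d$. Hansen [6] simplified their results on deterministic separated balls in $\mathbb R^d$. I know of no other proof of the theorem in the ball.

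### What is new

The proof below uses none of the four ingredients above, and it does not need (H3). It never estimates the hitting probability of a union of balls from below.

Instead, it bounds the mean of $I$ at the exit point of a surviving path by counting the balls $B_y$ that the path visits, weighted by $\mu$. Balls visited before the path meets $A$ contribute at most $1$, because at most one obstacle is met strictly first. The other balls that must be counted have centres in a single dyadic shell, whose contribution is bounded by (H2).

Some of the underlying ideas are standard. Part (a) is a first-moment argument, of the kind used for deterministic balls in [4, 9], here restricted to a set of exit points. Concentric shells are used in [4, 6, 9]. Averaging over the obstacles with the path held fixed is a standard device in trapping problems [10].

## 2. Notation and standard facts

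Let $X$ be Brownian motion, independent of $\Pi$, stopped at the time $\zeta$ when it reaches $\mathbb S$. The symbols $P_x,E_x$ refer to the path started at $x$, with $\Pi$ fixed. The symbols $\mathbf P_x,\mathbf E_x$ also average over $\Pi$. Constants $C$ depend only on $d$ and $c$. Put
$$
S_r=\inf\{t\ge0:|X_t|\ge r\},\qquad
T_y=\inf\{t\ge0:X_t\in B_y\},\qquad
T=\inf_{p\in\Pi}T_p,
$$
with $\inf\emptyset=\infty$. Note that $T_y$ is defined for every $y\in\mathbb B$, whether or not $y\in\Pi$, and that either $T_y<\zeta$ or $T_y=\infty$.

By (H1) and the local finiteness of $\mu$, almost surely each compact subset of $\mathbb B$ meets only finitely many obstacles. So $A$ is closed in $\mathbb B$, and $T$ is its entrance time. The function
$$
u(x)=P_x(T=\infty)
$$
vanishes on $A$ and, by the strong Markov property, is harmonic on $\mathbb B\setminus A$. Avoidability means that $u\not\equiv0$.

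Besides the strong Markov property and Harnack's inequality, we use three textbook facts.

**The Poisson kernel.** Under $P_x$, the exit point $X_\zeta$ has density $(1-|x|^2)/|x-\tau|^d$ with respect to $\sigma$. This density is harmonic in $x$.

**The Green function.** The ball $\{|x|<\rho\}$ has Green function
$$
G_\rho(x,y)=|x-y|^{2-d}-\Big(|x-y|^2+\frac{(\rho^2-|x|^2)(\rho^2-|y|^2)}{\rho^2}\Big)^{1-d/2}. \tag{1}
$$
We write $G=G_1$. The function $G_\rho(\cdot,y)$ is superharmonic, is harmonic away from $y$, and vanishes on $\{|x|=\rho\}$. Optional stopping at $T_y\wedge S_\rho$ therefore gives
$$
G_\rho(x,y)=E_x\big[G_\rho(X_{T_y},y);\,T_y<S_\rho\big]
\qquad(|x|,|y|<\rho\le1,\ x\notin B_y). \tag{2}
$$

**The Mecke formula** [7, Theorem 4.1]. For measurable $f\ge0$,
$$
\mathbf E\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})=\int\mathbf E f(y,\Pi)\,\mu(dy). \tag{3}
$$

## 3. Hitting a single ball

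**Lemma 1.** *For $x,y\in\mathbb B$ and $s>0$,*
$$
P_x(T_y<\infty)\le C\,\phi(y)^{d-2}G(x,y), \tag{4}
$$
$$
\int_{\{s\le\delta(y)<2s\}}P_x(T_y<\infty)\,\mu(dy)\le CM. \tag{5}
$$

*Proof.* For $z\in B_y$, (H1) gives
$$
(1-|z|^2)(1-|y|^2)\ge(1-c)\delta(y)^2\ge(1-c)|z-y|^2 .
$$
By (1), $G(z,y)\ge\big(1-(2-c)^{1-d/2}\big)\phi(y)^{2-d}$ for all $z\in B_y$. This proves (4) directly if $x\in B_y$, and by (2) otherwise.

The mean of $G(x,\cdot)$ over the sphere of radius $r$ about $0$ is a radial superharmonic function of $x$. It is therefore at most its value $r^{2-d}-1$ at $x=0$. Also $r^{d-1}(r^{2-d}-1)\le(d-2)(1-r)$. By (4), (H2) and polar coordinates, the integral in (5) is at most
$$
CM\int_{1-2s}^{1-s}\frac{dr}{1-r}=CM\log2. \qquad\square
$$

**Lemma 2.** *If $|x|=|y|=r\in(0,1)$ and $\rho=(1+r)/2$, then*
$$
\phi(y)^{d-2}\,E_x\,k(y,X_\zeta)\le64\,P_x(T_y<S_\rho).
$$

*Proof.* Write $\delta=1-r$ and $a=|x-y|^2$. The function
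$$
H(z)=(1-r^2)\,\frac{1-r^2|z|^2}{|rz-y/r|^d}
$$
is a multiple of a dilated Poisson kernel, so it is harmonic for $|z|<1/r$. It equals $k(y,\cdot)$ on $\mathbb S$, because $|r\tau-y/r|=|y-\tau|$ there. Hence
$$
E_x\,k(y,X_\zeta)=H(x)=\frac{(1-r^2)(1-r^4)}{\big(a+(1-r^2)^2\big)^{d/2}}\le\frac{8\delta^2}{(a+\delta^2)^{d/2}}. \tag{6}
$$
If $x\in B_y$, the lemma follows, since $T_y=0$ and $\phi(y)^{d-2}H(x)\le8$.

Let $x\notin B_y$. Since $(\rho^2-r^2)/\rho\ge\rho-r=\delta/2$, formula (1) and the mean value theorem give
$$
G_\rho(x,y)\ge a^{1-d/2}-\big(a+\delta^2/4\big)^{1-d/2}\ge\frac{\delta^2}{8(a+\delta^2)^{d/2}} .
$$
By (6), $H(x)\le64\,G_\rho(x,y)$. Finally, (2) and the bound $G_\rho(z,y)\le|z-y|^{2-d}$ give $G_\rho(x,y)\le\phi(y)^{2-d}P_x(T_y<S_\rho)$. $\square$

## 4. Proof of the theorem

### Part (a)

Choose $m$ so that $F=\{I\le m\}$ has $\sigma(F)>0$, and put $h(z)=P_z(X_\zeta\in F)$. By (H1) and Harnack's inequality, $h\le Ch(y)$ on $B_y$. For $|y|\ge\frac12$ we have $G(0,y)=|y|^{2-d}-1\le C(1-|y|^2)$. For such $y$, the strong Markov property and (4) give
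$$
P_0(T_y<\infty,\ X_\zeta\in F)\le C\phi(y)^{d-2}(1-|y|^2)h(y)=C\phi(y)^{d-2}\int_Fk(y,\tau)\,\sigma(d\tau).
$$
Let $N=\#\{p\in\Pi:T_p<\infty\}$ be the number of obstacles the path meets. Integrating in $y$,
$$
\mathbf E_0[N;\,X_\zeta\in F]=\int P_0(T_y<\infty,\ X_\zeta\in F)\,\mu(dy)\le\mu\{|y|<\tfrac12\}+Cm<\infty .
$$
Hence $P_0(N<\infty)\ge\sigma(F)>0$ for almost every $\Pi$.

Fix such a $\Pi$. When $N<\infty$, the obstacles met form a compact subset of $\mathbb B$, so the path avoids $A$ from some rational time $t<\zeta$ onwards. Thus, for some fixed rational $t$,
$$
0<P_0\big(t<\zeta,\ X_s\notin A\text{ for all }s\ge t\big)=E_0[u(X_t);\,t<\zeta].
$$
So $u\not\equiv0$, and $A$ is avoidable. $\square$

### Part (b)

Fix $x\in\mathbb B$, and let $I_x(\tau)$ be the part of the integral $I(\tau)$ over $\{|y|>|x|\}$. We show, using only (H1) and (H2), that
$$
\mathbf E_x\big[I_x(X_\zeta);\,T=\infty\big]\le64\,(1+CM). \tag{7}
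$$

Take $y$ with $r=|y|>|x|$, and put $\rho=(1+r)/2$. The event $\{T=\infty\}$ is contained in $\{S_r<T\}$. Apply the strong Markov property at $S_r$ and Lemma 2 with $\Pi$ fixed, and then average over $\Pi$:
$$
\begin{aligned}
\phi(y)^{d-2}\,\mathbf E_x[k(y,X_\zeta);\,T=\infty]
&\le64\,\mathbf P_x(S_r<T,\ T_y<S_\rho)\\
&\le64\,\big[\mathbf P_x(T_y<T)+\mathbf P_x(D_y)\big],
\end{aligned} \tag{8}
$$
where $D_y=\{S_r<T\le T_y<S_\rho\}$. We integrate the two terms against $\mu$.

*Balls reached before $T$.* At most one obstacle is reached strictly before all the others. So (3), applied with the path fixed, gives
$$
\int\mathbf P_x(T_y<T)\,\mu(dy)=\mathbf E_x\,\#\Big\{p\in\Pi:\ T_p<\inf_{q\in\Pi\setminus\{p\}}T_q\Big\}\le1 .
$$

*The remaining balls.* On $\{T<\infty\}$ put $L=\min_{t\le T}\delta(X_t)$. This is positive and is known at time $T$. On $D_y$, the path has reached radius $r$ but not radius $\rho$ by time $T$, which says that
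$$
L\le\delta(y)<2L .
$$
On $D_y$ the path also visits $B_y$ at or after time $T$. The strong Markov property at $T$ and (5) now give
$$
\int_{\{|y|>|x|\}}\mathbf P_x(D_y)\,\mu(dy)
\le\mathbf E_x\Big[\int_{\{L\le\delta(y)<2L\}}P_{X_T}(T_y<\infty)\,\mu(dy);\ T<\infty\Big]\le CM .
$$
Integrating (8) over $\{|y|>|x|\}$ therefore proves (7).

Now suppose that $I=\infty$ almost everywhere. The part of the integral $I$ over $\{|y|\le|x|\}$ is finite, and $X_\zeta$ has a density, so $I_x(X_\zeta)=\infty$ almost surely. Then (7) forces $\mathbf P_x(T=\infty)=0$; that is, $u(x)=0$ for almost every $\Pi$.

Consequently, almost surely $u$ vanishes at every rational point of $\mathbb B$. Since $u$ is continuous on the open set $\mathbb B\setminus A$ and vanishes on $A$, almost surely $u\equiv0$. $\square$

## 5. Remark: (H2) cannot also be dropped

Part (a) did not use (H2), but part (b) fails without it, even under (H3). Fix $e\in\mathbb S$ and take $\phi=\delta/2$ and $\nu(y)=|y-e|^{-2d}$. Then (H1) and (H3) hold. Integrating over a cone with vertex $e$ shows that, for every $\tau$,
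$$
I(\tau)\ge2^{2-2d}\int_{\mathbb B}\delta(y)^d\,|y-e|^{-2d}\,dy=\infty .
$$
However, almost surely the path stays at a positive distance from $e$, and each neighbourhood of $e$ contains all but finitely many obstacles. So $N<\infty$ almost surely. The last paragraph of the proof of (a) then shows that $A$ is almost surely avoidable.
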